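\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I_2}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\U}{\mathcal U}
\newcommand{\St}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Rr}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\HG}{\mathcal H^1|_\Gamma}
\newcommand{\jj}{\mathsf j}
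\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title{Global weak solutions and sharp regularity thresholds for the Voigt-regularised elastic-viscous-plastic sea-ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the elastic-viscous-plastic (EVP) sea-ice model with the inviscid Voigt regularisation of the stress equation. Boutros, Liu, Thomas and Titi proved its global well-posedness on the torus in $H^2\times H^3$, with a triple-exponential bound, and asked whether it admits a notion of weak solution. We introduce weak solutions whose velocity may jump across finitely many disjoint smooth curves, either on the torus or on a bounded domain with a relaxed no-slip condition. For data of class $W^{1,p}\times W^{2,p}$ away from the curves, with continuous stress, these solutions exist globally for every $p>1$. For $p\geq2$ they are unique and depend continuously on the data. Their norms grow at most like $\exp(Ct^{5/3})$, and the same is true in $H^2\times H^3$. Both the number of derivatives and the range of $p$ are sharp: on the torus the model is well-posed in $H^1\times H^2$, the solution map is discontinuous in $H^s\times H^{s+1}$ for every $s<1$, and there is norm inflation for $p=1$. We also show that no subexponential bound holds.
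\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 86A40 (primary), 35A01, 35A02, 35D30, 35Q86, 35R25, 74H20, 74H25 (secondary)

\section{Introduction}
\subsection{Formulation of the Voigt-EVP model}

The drift and deformation of sea ice are part of every large-scale climate simulation. They are commonly computed with the elastic-viscous-plastic (EVP) model of Hunke and Dukowicz \cite{hunke}, an elastic relaxation of the viscous-plastic model of Hibler \cite{hibler}. Boutros, Liu, Thomas and Titi \cite{BLTT} observed that the EVP model is formally linearly ill-posed, and they restored well-posedness by adding a Voigt term to the stress equation. The aim of this paper is to find out how rough the solutions of their model may be, and how fast they may grow.

Let $\Oo$ be the flat unit torus $\T^2$ or a bounded domain in $\R^2$ with smooth boundary, and let $\Sym$ be the space of symmetric $2\times2$ matrices. The Voigt-EVP system for the velocity $u$, with values in $\R^2$, and the stress $\sigma$, with values in $\Sym$, reads
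\begin{subequations}\label{sys}
\begin{gather}
\partial_t u=\nabla\cdot\sigma+\mathcal T_a+\mathcal T_w+\Omega u^\perp-g\nabla H_0,\label{sys1}\\
\frac1\E\partial_t(\sigma-\alpha^2\Delta\sigma)+\frac{\overline e^2\mathcal D}{P}\Big(\sigma-\frac12\Tr\sigma\,\I\Big)+\frac{\mathcal D}{2P}\Tr\sigma\,\I+\frac{\mathcal D}2\I=D(u),\label{sys2}\\
u|_{t=0}=u_0,\qquad\sigma|_{t=0}=\sigma_0.
\end{gather}
\end{subequations}
Here $D(u)=\frac12(\nabla u+\nabla u^\top)$ and $u^\perp=Ju=(-u_2,u_1)$. The elastic modulus $\E$, the Voigt length $\alpha$, the ice strength $P$ and the aspect ratio $\overline e$ of the yield curve are positive constants, and the Coriolis parameter $\Omega$ and the gravitational acceleration $g$ are real constants. The strain rate is
\[
\mathcal D=N(D(u)),
\]
where $N$ is any norm on $\Sym$ that comes from an inner product. This includes the choice $N(D)=|D|$ of \cite{BLTT} and Hibler's choice $N(D)^2=2\overline e^{-2}|D-\frac12\Tr D\,\I|^2+(\Tr D)^2$. No cutoff of $\mathcal D$ is used. With $R_\theta$ the rotation by the angle $\theta$, the wind and ocean stresses are
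\[
\mathcal T_a=c_a\rho_a|U_a|R_\phi U_a,\qquad \mathcal T_w=\kappa B(U_w-u),\qquad B(V)\coloneqq|V|R_\theta V,\qquad\kappa\coloneqq c_w\rho_w>0.
\]
We assume throughout that the water turning angle, the wind, the ocean current and the sea surface height satisfy
\begin{equation}\label{hyp}
\cos\theta\geq\tfrac13,\qquad U_a,U_w\in C_b([0,\infty);C^1(\Ob)),\qquad H_0\in C_b([0,\infty);C^2(\Ob)),
\end{equation}
where $C_b$ stands for bounded and continuous. It is convenient to set $f\coloneqq\mathcal T_a-g\nabla H_0$ and
\[
\tau\coloneqq\sigma+\frac P2\I,\qquad \A\tau\coloneqq\frac{\overline e^2}P\Big(\tau-\frac12\Tr\tau\,\I\Big)+\frac1{2P}\Tr\tau\,\I,\qquad L\coloneqq1-\alpha^2\Delta.
\]
The operator $\A$ is symmetric and positive definite on $\Sym$, and \eqref{sys2} becomes
\[
\E^{-1}L\partial_t\tau=D(u)-N(D(u))\A\tau.
\]
We pass freely between $\sigma$ and $\tau$.

\subsection{Weak solutions with discontinuous velocities}

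The natural energy of \eqref{sys} controls $(u,\sigma)$ in $L^2\times H^1$. This does not give a meaning to $N(D(u))\A\tau$. The product does make sense when the symmetric gradient of $u$ is a measure and $\tau$ is continuous, and this allows the velocity to jump.

Fix a set $\Gamma\subset\Ob$ which contains $\partial\Oo$ and is a union of finitely many pairwise disjoint smooth simple closed curves. On the torus, $\Gamma$ may be empty. Let $\nu$ be a smooth unit normal on $\Gamma$, pointing outwards on $\partial\Oo$. For $1\leq p<\infty$ define
\[
\U^p\coloneqq W^{1,p}(\Oo\setminus\Gamma;\R^2),\qquad \St^p\coloneqq W^{2,p}(\Oo\setminus\Gamma;\Sym)\cap C(\Ob;\Sym),
\]
with the Sobolev norms on $\Oo\setminus\Gamma$. The symbols $\nabla u$, $D(u)$ and $\nabla^2\sigma$ always denote derivatives in $\Oo\setminus\Gamma$. We write $[u]=u^+-u^-$, where $u^+$ is the trace from the side towards which $\nu$ points, $u^-$ is the other trace, and $u^+\coloneqq0$ on $\partial\Oo$. Put $a\odot b=\frac12(a\otimes b+b\otimes a)$. The distributional symmetric gradient of $u\in\U^p$, extended by zero outside $\Oo$, and the corresponding strain rate are the measures
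\[
\bD u=D(u)\dd x+[u]\odot\nu\,\HG,\qquad N(\bD u)\coloneqq N(D(u))\dd x+N([u]\odot\nu)\,\HG
\]
on $\Ob$. Finally, let
\[
\mu(u,\tau)\coloneqq\bD u-N(\bD u)\A\tau,\qquad (w,\varphi)_\alpha\coloneqq\int_\Oo\big(w:\varphi+\alpha^2\nabla w:\nabla\varphi\big)\dd x.
\]

\begin{definition}\label{def}
Let $1<p<\infty$. A pair $(u,\sigma)\in C([0,T];\U^p\times\St^p)$ is a \emph{weak solution of exponent $p$} of \eqref{sys} if, for all $t\in[0,T]$ and $\varphi\in C^\infty(\Ob;\Sym)$,
\begin{align}
u(t)&=u_0+\int_0^t\big(\nabla\cdot\tau+f+\kappa B(U_w-u)+\Omega u^\perp\big)\dd t'\quad\text{in }L^1(\Oo),\label{weak1}\\
(\sigma(t)-\sigma_0,\varphi)_\alpha&=\E\int_0^t\int_{\Ob}\varphi:\dd\mu(u,\tau)\dd t'.\label{weak2}
\end{align}
\end{definition}

Equation \eqref{weak2} encodes \eqref{sys2} in $\Oo\setminus\Gamma$, together with the interface law
\[
-\frac{\alpha^2}\E\,\partial_t[\partial_\nu\sigma]+N([u]\odot\nu)\A\tau=[u]\odot\nu\qquad\text{on }\Gamma.
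\]
On $\partial\Oo$, where the exterior values are zero, this is the no-slip condition in the relaxed form familiar from plasticity \cite{temam}. In a steady state, for instance, at almost every boundary point either $u=0$ or the stress lies on the yield curve $N(\A\tau)=1$.

\subsection{The main results of this paper}

In \cite{BLTT} it is proved that, for $\Oo=\T^2$ and $\theta\in[0,\frac\pi4]$, data in $H^2\times H^3$ give a unique global strong solution, whose norm on $[0,T]$ is at most $C\exp(\exp(\exp(CT)))$. The existence of a suitable notion of weak solution is raised there as an open question \cite[Section 5]{BLTT}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. Let $1<p<\infty$ and $(u_0,\sigma_0)\in\U^p\times\St^p$.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{sys} has a weak solution of exponent $p$ on $[0,\infty)$. Every such solution satisfies, for all $t\geq0$,
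\begin{gather}
\nm{u(t)}_{\U^p}+\nm{\sigma(t)}_{\St^p}+\nm{\partial_t\sigma(t)}_{\St^p}\leq C\exp(Ct^{5/3}),\label{growth}\\
\nm{\sigma(t)}_{L^\infty}\leq C(1+t)^{4/3}.\label{stressgrowth}
\end{gather}
The constant $C$ depends only on $p,\Oo,\Gamma$, the parameters of the model, the norms in \eqref{hyp} and an upper bound for the norm of $(u_0,\sigma_0)$.
\item If $p\geq2$, the solution is unique, even among weak solutions of arbitrary exponent larger than $1$. For every $T>0$ the map $(u_0,\sigma_0)\mapsto(u,\sigma)$ is continuous from $\U^p\times\St^p$ to $C([0,T];\U^p\times\St^p)$.
\end{enumerate}
\end{theorem}

For more regular periodic data we recover the main theorem of \cite{BLTT}, with two of its three exponentials removed and with a wider range of turning angles.

\begin{corollary}\label{cor}
Let $\Oo=\T^2$, $\Gamma=\emptyset$, $\cos\theta\geq\frac13$ and $U_a,U_w,H_0\in C_b([0,\infty);H^4)$. If $(u_0,\sigma_0)\in H^2\times H^3$, then the unique solution satisfies, for every $T>0$,
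\[
\nm{u}_{W^{1,\infty}(0,T;H^2)}+\nm{\sigma}_{W^{1,\infty}(0,T;H^3)}\leq C\exp(CT^{5/3}),
\]
with $C$ independent of $T$.
\end{corollary}

The next theorem shows the limits of any such result. All data in it are smooth, so the solutions are unique.

\begin{theorem}\label{thm:sharp}
Let $\Oo=\T^2$, $\Gamma=\emptyset$, $\cos\theta\geq\frac13$, $U_a=U_w=0$ and $H_0=0$. In particular, $(0,\sigma_0)$ is a steady state for every constant $\sigma_0\in\Sym$.
\begin{enumerate}[label=(\roman*)]
\item Let $\sigma_0\neq-\frac P2\I$ be constant. There are smooth $u_0^n$, tending to zero in $H^s$ and in $C^s$ for all $0\leq s<1$, such that the solutions with data $(u^n_0,\sigma_0)$ converge, uniformly on $\T^2\times[0,T]$ for every $T$, to a pair $(0,\overline\sigma(t))$ with $\overline\sigma(t)\neq\sigma_0$ for all $t>0$.
\item Let $\sigma_0=-\frac P2\I$. For every $t>0$ outside a discrete set there are smooth $u_0^n\to0$ in $W^{1,1}$ such that the solutions with data $(u^n_0,\sigma_0)$ satisfy $\nm{D(u^n(t))}_{L^1}\to\infty$.
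\item For all $1<p<\infty$ and $\lambda>0$ there is a ball in $W^{1,p}\times W^{2,p}$ which, for every $t>0$, contains a smooth datum whose solution satisfies $\nm{\nabla u(t)}_{L^p}\geq\frac12e^{\lambda t}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item On the torus, the model is thus globally well-posed in $H^1\times H^2$ and ill-posed in $H^s\times H^{s+1}$ for every $s<1$. In particular, no notion of finite-energy solution that extends the strong solutions can depend continuously on the data in $L^2\times H^1$. This is the negative half of our answer to the question in \cite{BLTT}.
\item By Theorem \ref{thm:sharp}(ii), the bound \eqref{growth} fails for $p=1$, and there is no a priori bound in the space $BD$ of fields of bounded deformation. By Theorem \ref{thm:sharp}(iii), the power $5/3$ cannot be replaced by a power smaller than $1$.
\item The condition $\cos\theta\geq\frac13$, i.e.\ $|\theta|\leq\arccos\frac13\approx70.5^\circ$, is exactly the condition for $B$ to be monotone; see Lemma \ref{lem:drag}.
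\end{enumerate}
\end{remark}

The proof of Theorem \ref{thm:main} rests on the fact that, for given stress, \eqref{sys1} is a dissipative ordinary differential equation at each point of $\Oo$. Since $L^{-1}$ gains two derivatives on either side of $\Gamma$, the system closes in $\U^p\times\St^p$. The large coefficient $\nm\tau_{L^\infty}$ occurs in only one of the two equations, so that only its square root enters the growth rate. This leads to \eqref{growth}. Two difficulties remain. First, $N(\bD u)$ is not weakly continuous, so we have to prove strong convergence of approximate solutions in the top norm. Second, $N$ does not act as a Lipschitz map on the trace space on $\Gamma$. We therefore compare solutions in $\U^1\times\St^1$, where the elliptic estimate fails only by a logarithm.

\subsection{Overview of the literature}
\subsubsection*{The sea-ice modelling literature}
The elastic term was added to Hibler's rheology \cite{hibler} in \cite{hunke} to make explicit time stepping affordable. Later variants of the method are described in \cite{hunke2001,bouillon}. In viscous-plastic simulations the deformation concentrates along narrow lines, known as linear kinematic features \cite{mehlmann}. Velocity jumps across curves are an idealisation of such lines.

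\subsubsection*{The mathematical analysis literature}
Local strong solutions of regularised versions of Hibler's model were constructed in \cite{liu,brandt}. For Hibler's momentum equation without advection, global weak solutions were obtained by Dingel and Disser \cite{dingel} with cutoffs of the strain rate, and by Denk, Gmeineder and Hieber \cite{denk} and Schneider \cite{schneider} without cutoffs. A one-dimensional model with advection is treated in \cite{liu2026}. These works use the monotonicity of the viscous-plastic stress law, which the relaxed law \eqref{sys2} does not inherit. Measure-valued strain rates and relaxed boundary conditions are classical in plasticity \cite{temam}, and they are used for Hibler's model in \cite{denk,schneider}.

For the EVP model, the closest works are \cite{BLTT} and its sequel \cite{BLTT2}. The sequel concerns a different system, in which the Voigt term acts on the velocity. It proves global well-posedness on $\T^2$ for $u_0\in H^2$, $\sigma_0\in H^1\cap L^\infty$ and any turning angle, and local well-posedness when advection is included. To our knowledge, neither system has previously been solved for velocities below $H^2$ or on a domain with boundary.

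Several ingredients of our proofs are borrowed. The shift from $\sigma$ to $\tau$, the cancellation in the energy estimate and the use of the Br\'ezis-Gallou\"et-Wainger inequality come from \cite{BLTT}. The dissipativity of the ocean drag was exploited for $\theta\in[0,\frac\pi4]$ in \cite{BLTT,dingel}. Tonelli's delay scheme, and the use of Gr\"onwall's inequality for a defect of compactness, belong to the theory of differential equations in Banach spaces \cite{deimling}. The logarithmic uniqueness argument is in the spirit of Yudovich \cite{yudovich}, and Theorem \ref{thm:sharp}(ii) relies on Ornstein's non-inequality \cite{ornstein}.

\smallskip
Section \ref{sec:prelim} contains the auxiliary inequalities. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:global}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section \ref{sec:conclusion} lists what remains open.

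\section{Preliminaries}\label{sec:prelim}

From now on $1<p<\infty$. Constants $C$ may change from line to line, and they do not depend on time unless we say so.

The set $\Oo\setminus\Gamma$ is a finite union of Lipschitz domains, so the usual embedding and trace theorems apply \cite{adams}. In two dimensions they give
\begin{equation}\label{emb}
\U^p\subset L^{2p},\qquad\St^p\Subset W^{1,2p}(\Oo)\subset C(\Ob),\qquad\U^1\subset L^2,\qquad\St^1\subset L^\infty,
\end{equation}
where $\Subset$ denotes a compact embedding, as well as $\nm{[u]}_{L^1(\Gamma)}\leq C\nm u_{\U^1}$. The space $\St^p$ is reflexive. We also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\nm v_{L^{2p}}^2\leq C\nm v_{L^2}\nm v_{W^{1,p}(\Oo\setminus\Gamma)},
\end{equation}
and Green's formula, which holds for smooth $\varphi$ and then by density:
\begin{equation}\label{green}
\int_{\Ob}\varphi:\dd\bD u=-\int_\Oo u\cdot(\nabla\cdot\varphi)\dd x,\qquad u\in\U^p,\quad\varphi\in W^{1,2p}(\Oo;\Sym).
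\end{equation}

We recall two published results. The first is the inequality of \cite{BG,BW}, applied to an extension of $w/(1+\nm w_{H^1})$.

\begin{lemma}[Br\'ezis-Gallou\"et-Wainger inequality]\label{lem:BGW}
For all $w\in W^{1,2p}(\Oo)$,
\[
\nm w_{L^\infty}^2\leq C\big(1+\nm w_{H^1}^2\big)\log\big(e+\nm w_{W^{1,2p}}\big).
\]
\end{lemma}

\begin{lemma}[Ornstein \cite{ornstein}]\label{lem:ornstein}
Let $Q_0,\dots,Q_l$ be linearly independent homogeneous differential operators on $\R^2$ with constant coefficients, all of the same order. Then there are $\psi_k\in C_c^\infty((0,1)^2)$ with $\nm{Q_0\psi_k}_{L^1}\to\infty$ and $\nm{Q_j\psi_k}_{L^1}\to0$ for $1\leq j\leq l$.
\end{lemma}

The next two lemmas concern the nonlinearities.

\begin{lemma}\label{lem:drag}
The map $B$ is $C^1$, its derivative $B'$ is globally Lipschitz, $B'(0)=0$, and
\[
\min_{|\xi|=1}\xi\cdot B'(V)\xi=\tfrac12(3\cos\theta-1)|V|.
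\]
In particular, $B$ is monotone if and only if $\cos\theta\geq\frac13$.
\end{lemma}

\begin{proof}
For $V\neq0$ and $n=V/|V|$ we have $B'(V)=|V|R_\theta(\I+n\otimes n)$. This function is homogeneous of degree one and smooth away from the origin, hence Lipschitz. The symmetric part of $R_\theta$ is $\cos\theta\,\I$, and the least eigenvalue of $(R_\theta n)\odot n$ is $\frac12(\cos\theta-1)$.
\end{proof}

\begin{lemma}\label{lem:N}
Let $\omega$ be a bounded open set and $w,w_k\in W^{1,p}(\omega;\Sym)$. Then $\nm{N(w)}_{W^{1,p}}\leq C\nm w_{W^{1,p}}$. If $w_k\to w$ in $L^p$, then
\[
\nm{N(w_k)-N(w)}_{W^{1,p}}\leq C\nm{w_k-w}_{W^{1,p}}+o(1)\qquad\text{as }k\to\infty,
\]
where $C$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
With the convention $N'(0)=0$ we have $\nabla N(w)=N'(w)\nabla w$, and $N'$ is bounded. This gives the first claim. Moreover,
\[
\nabla\big(N(w_k)-N(w)\big)=N'(w_k)\nabla(w_k-w)+\big(N'(w_k)-N'(w)\big)\nabla w.
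\]
The function $N'$ is continuous away from $0$, and $\nabla w=0$ a.e.\ on $\{w=0\}$. Hence the last term tends to zero in measure, and then in $L^p$ by dominated convergence.
\end{proof}

Fix $\ell_0>0$ so small that $(y,\ell)\mapsto y+\ell\nu(y)$ is a diffeomorphism from $\Gamma\times(-2\ell_0,2\ell_0)$ onto its image. Let
\[
\mathcal C\coloneqq\{y-\ell\nu(y):y\in\Gamma,\ 0<\ell<\ell_0\}\subset\Oo\setminus\Gamma
\]
be the one-sided collar of $\Gamma$. With $u=0$ outside $\Oo$, define a function on $\mathcal C$ by
\[
\jj(u)(y-\ell\nu)\coloneqq\big(u(y+\ell\nu)-u(y-\ell\nu)\big)\odot\nu(y).
\]
The linear map $\jj$ is bounded from $L^r(\Oo)$ to $L^r(\mathcal C)$ for all $r\geq1$, and from $\U^p$ to $W^{1,p}(\mathcal C)$. The trace of $\jj(u)$ on $\Gamma$ is $[u]\odot\nu$.

\begin{lemma}[Estimates for the Voigt operator]\label{lem:ell}
Let $h\in L^p(\Oo;\Sym)$, $G\in W^{1,p}(\mathcal C;\Sym)$ and $\mu=h\dd x+G\,\HG$. There is a unique $w\eqqcolon L^{-1}\mu\in\St^p$ such that $(w,\varphi)_\alpha=\int_{\Ob}\varphi:\dd\mu$ for all $\varphi\in W^{1,2p}(\Oo;\Sym)$, and
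\begin{equation}\label{ellp}
\nm w_{\St^p}\leq C\big(\nm h_{L^p}+\nm G_{W^{1,p}(\mathcal C)}\big).
\end{equation}
If $m=|\mu|(\Ob)>0$ and $\nm w_{\St^p}\leq K$, then
\begin{equation}\label{ell1}
\nm w_{\St^1}\leq Cm\log(e+K/m).
\end{equation}
\end{lemma}

\begin{proof}
We argue componentwise. Uniqueness follows by taking $\varphi=w$. By the trace theorem \cite[Section 1.5]{grisvard} there is $w_1\in W^{2,p}(\mathcal C)$ which vanishes near $\ell=\ell_0$ and satisfies
\[
w_1=0,\quad\alpha^2\partial_\nu w_1=G\quad\text{on }\Gamma,\qquad\nm{w_1}_{W^{2,p}(\mathcal C)}\leq C\nm G_{W^{1,p}(\mathcal C)}.
\]
Extended by zero, $w_1$ lies in $\St^p$, and $(w_1,\varphi)_\alpha=\int_{\mathcal C}\varphi Lw_1\dd x+\int_\Gamma G\varphi\dd\mathcal H^1$. Let $w_2$ solve $Lw_2=h-\mathbf 1_{\mathcal C}Lw_1$ with periodic or homogeneous Neumann conditions. Then $w=w_1+w_2$ is the required solution, and \eqref{ellp} follows from the classical $W^{2,p}$-estimate for $w_2$ \cite[Section 2.4]{grisvard}. We prove \eqref{ell1} in three steps.

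\emph{Step 1.} Given $\psi_0\in C_c^\infty(\Oo)$ and $\psi\in C_c^\infty(\Oo;\R^2)$, let $\varphi\in C^\infty(\Ob)$ be the periodic or Neumann solution of $L\varphi=\psi_0-\nabla\cdot\psi$. Stampacchia's estimate \cite{stampacchia} gives $\nm\varphi_{L^\infty}\leq C(\nm{\psi_0}_{L^\infty}+\nm\psi_{L^\infty})$. Since
\[
\int_\Oo(w\psi_0+\nabla w\cdot\psi)\dd x=(w,\varphi)_\alpha=\int_{\Ob}\varphi\dd\mu,
\]
we obtain $\nm w_{W^{1,1}(\Oo)}\leq Cm$.

\emph{Step 2.} We claim that
\begin{equation}\label{weaktype}
\big|\{x\in\Oo\setminus\Gamma:|\nabla^2w|>\lambda\}\big|\leq Cm/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
By a partition of unity it suffices to treat $\chi w$, where $\chi$ is a smooth function with small support. For smooth $\varphi$,
\[
\nabla(\chi w)\cdot\nabla\varphi=\nabla w\cdot\nabla(\chi\varphi)-\varphi\nabla w\cdot\nabla\chi+w\nabla\chi\cdot\nabla\varphi.
\]
We use the equation for the first term and integrate by parts in the last. By Step 1 and the trace inequality,
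\[
\Big|\int_\Oo\nabla(\chi w)\cdot\nabla\varphi\dd x\Big|\leq Cm\nm\varphi_{L^\infty}.
\]
If the support of $\chi$ does not meet $\partial\Oo$, put $W=\chi w$. Otherwise, flatten $\partial\Oo$ near this support by a conformal map, which is a smooth diffeomorphism up to the boundary by the Kellogg-Warschawski theorem \cite[Chapter 3]{pommerenke}, and let $W$ be the even reflection of the transformed function $\chi w$. The Dirichlet form is conformally invariant. Hence, in both cases, $W\in H^1(\R^2)$ has compact support and $\Delta W$ is a measure of total variation at most $Cm$.

The Calder\'on-Zygmund weak-type inequality \cite[Chapter II]{stein} shows that the mollifications $W_\eta$ satisfy $|\{|\nabla^2W_\eta|>\lambda\}|\leq Cm/\lambda$. Away from finitely many curves $W$ is locally in $W^{2,p}$, so $\nabla^2W_\eta\to\nabla^2W$ a.e., and the bound passes to the limit by Fatou's lemma. Undoing the change of variables produces additional first-order terms, which are handled by Step 1 and Chebyshev's inequality. This proves \eqref{weaktype}.

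\emph{Step 3.} Let $\lambda_1=m(e+K/m)^{p/(p-1)}$. We integrate the distribution function of $|\nabla^2w|$, bounding it by $|\Oo|$ for $\lambda<m$, by \eqref{weaktype} for $m\leq\lambda\leq\lambda_1$, and by $CK^p\lambda^{-p}$ for $\lambda>\lambda_1$. This gives
\[
\nm{\nabla^2w}_{L^1}\leq|\Oo|m+Cm\log(\lambda_1/m)+CK^p\lambda_1^{1-p}.
\]
Since $K^p\lambda_1^{1-p}\leq m$, estimate \eqref{ell1} follows.
\end{proof}

\section{Global weak solutions}\label{sec:global}

We first solve the momentum equation for a given stress, which reduces \eqref{sys} to an integral equation for $\tau$, and we approximate this equation by introducing a delay. We then derive the a priori estimates and pass to the limit. Uniqueness and higher regularity are treated last.

\subsection{The approximation scheme}

\begin{lemma}[The momentum equation]\label{lem:mom}
Let $u_0\in\U^p$ and $\tau\in C([0,T];\St^p)$. Then \eqref{weak1} has a unique solution $u\eqqcolon\mathcal V(u_0,\tau)\in C([0,T];\U^p)$. The value $u(t)$ depends only on $u_0$ and $\tau|_{[0,t]}$, and
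\begin{equation}\label{momest}
\nm{u(t)}_{\U^p}\leq C\nm{u_0}_{\U^p}+C\int_0^t\big(1+\nm u_{L^p}+\nm\tau_{\St^p}\big)\dd t'.
\end{equation}
Suppose in addition that $u_0^k\to u_0$ in $\U^p$, and that $\tau^k\in C([0,T];\St^p)$ converge to $\tau$ in $C([0,T];W^{1,2p})$. Then $u^k=\mathcal V(u_0^k,\tau^k)$ converges to $u$ in $C([0,T];L^p)$ and, uniformly in $t\in[0,T]$,
\begin{equation}\label{momdiff}
\nm{u^k(t)-u(t)}_{\U^p}\leq C\int_0^t\nm{\tau^k-\tau}_{\St^p}\dd t'+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, \eqref{weak1} is equivalent to the ordinary differential equation
\begin{equation}\label{ode}
\partial_tu=\nabla\cdot\tau+f+\kappa B(V)+\Omega u^\perp,\qquad V\coloneqq U_w-u,
\end{equation}
at almost every $x$. Monotonicity gives $(B(U_w-u)-B(U_w))\cdot u\leq0$, and hence
\begin{equation}\label{upoint}
|u(t)|\leq|u_0|+\int_0^t\big(|\nabla\cdot\tau|+C\big)\dd t'.
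\end{equation}
So \eqref{ode} has a unique solution on $[0,T]$ for almost every $x$.

Fix $i\in\{1,2\}$. On almost every line parallel to the $x_i$-axis, and for every compact segment $I\subset\Oo\setminus\Gamma$ of that line, we have $u_0\in W^{1,p}(I)$ and $\nabla\cdot\tau\in L^1(0,T;W^{1,p}(I))$. Since $W^{1,p}(I)\subset L^\infty(I)$ and $B'$ is Lipschitz, $B$ acts on $W^{1,p}(I)$ as a map which is Lipschitz on bounded sets. Therefore \eqref{ode} can be solved in $W^{1,p}(I)$ for as long as the norm stays bounded, and $\xi=\partial_iu$ satisfies
\begin{equation}\label{xi}
\partial_t\xi=-M\xi+b,\qquad M\coloneqq\kappa B'(V)-\Omega J,\qquad b\coloneqq\partial_i(\nabla\cdot\tau+f)+\kappa B'(V)\partial_iU_w.
\end{equation}
By Lemma \ref{lem:drag} the symmetric part of $M$ is nonnegative. Thus at each point the propagator $\Pi(t,t')$ of $\partial_t+M$ has operator norm at most $1$ for $t'\leq t$, and
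\begin{equation}\label{duhamel}
\xi(t)=\Pi(t,0)\partial_iu_0+\int_0^t\Pi(t,t')b(t')\dd t',\qquad|b|\leq C\big(|\nabla^2\tau|+1+|u|\big).
\end{equation}
Together with \eqref{upoint}, this excludes blow-up in $W^{1,p}(I)$. The characterisation of Sobolev functions by absolute continuity on lines now gives $u(t)\in\U^p$, and \eqref{momest} follows from Minkowski's inequality. For almost every $x$, the functions $u$ and $\xi$ are continuous in $t$, and they are dominated by a fixed $L^p$ function. Hence $u\in C([0,T];\U^p)$.

For the second part, monotonicity gives
\begin{equation}\label{udiff}
|u^k(t)-u(t)|\leq|u_0^k-u_0|+\int_0^t|\nabla\cdot(\tau^k-\tau)|\dd t',
\end{equation}
so that $u^k\to u$ in $C([0,T];L^p)$. Since $B'$ is Lipschitz and both propagators are contractions, Duhamel's formula yields
\[
|\Pi^k(t,t')-\Pi(t,t')|\leq\pi_k\coloneqq\min\Big\{2,\ C\int_0^T|u^k-u|\dd t''\Big\}.
\]
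Subtracting the two versions of \eqref{duhamel}, we find
\[
|\xi^k(t)-\xi(t)|\leq|\partial_i(u_0^k-u_0)|+C\int_0^t\big(|\nabla^2(\tau^k-\tau)|+|u^k-u|\big)\dd t'+\pi_k\Big(|\partial_iu_0|+\int_0^T|b|\dd t'\Big).
\]
The functions $\pi_k$ are bounded and tend to zero in measure, so the last term tends to zero in $L^p$. This proves \eqref{momdiff}.
\end{proof}

\begin{lemma}[The stress equation]\label{lem:stress}
For $(u,\tau)\in\U^p\times\St^p$, the field $\Rr(u,\tau)\coloneqq\E L^{-1}\mu(u,\tau)$ belongs to $\St^p$, and
\begin{equation}\label{stressest}
\nm{\Rr(u,\tau)}_{\St^p}\leq C\big(1+\nm\tau_{L^\infty}\big)\nm u_{\U^p}+C\big(\nm u_{L^2}+\nm\tau_{H^1}\big)\big(\nm u_{\U^p}+\nm\tau_{\St^p}\big).
\end{equation}
If $(u^k,\tau^k)\in\U^p\times\St^p$ converge to $(u,\tau)$ in $L^p\times W^{1,2p}$, then
\begin{equation}\label{stressdiff}
\nm{\Rr(u^k,\tau^k)-\Rr(u,\tau)}_{\St^p}\leq C\big(1+\nm{\tau^k}_{W^{1,2p}}\big)\nm{u^k-u}_{\U^p}+o(1).
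\end{equation}
In particular, $\Rr:\U^p\times\St^p\to\St^p$ is continuous.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:ell} with
\[
h=D(u)-N(D(u))\A\tau,\qquad G=\jj(u)-N(\jj(u))\A\tau.
\]
By the product rule and Lemma \ref{lem:N},
\[
\nm h_{L^p}+\nm G_{W^{1,p}(\mathcal C)}\leq C\big(1+\nm\tau_{L^\infty}\big)\nm u_{\U^p}+C\nm u_{L^{2p}}\nm{\nabla\tau}_{L^{2p}}.
\]
Applying \eqref{GN} to $u$ and to $\nabla\tau$ gives \eqref{stressest}. Next, write
\[
G^k-G=\jj(u^k-u)-\big(N(\jj(u^k))-N(\jj(u))\big)\A\tau^k-N(\jj(u))\A(\tau^k-\tau).
\]
By \eqref{emb}, multiplication is bounded from $W^{1,p}\times W^{1,2p}$ to $W^{1,p}$. Hence Lemma \ref{lem:N} bounds $\nm{G^k-G}_{W^{1,p}(\mathcal C)}$ by the right-hand side of \eqref{stressdiff}. The same decomposition bounds $\nm{h^k-h}_{L^p}$.
\end{proof}

By these two lemmas, a pair in $C([0,T];\U^p\times\St^p)$ is a weak solution if and only if
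\begin{equation}\label{fixed}
u=\mathcal V(u_0,\tau),\qquad\tau(t)=\tau_0+\int_0^t\Rr(u,\tau)\dd t'.
\end{equation}
In particular, $\tau\in C^1([0,T];\St^p)$. We approximate \eqref{fixed} by
\begin{equation}\label{scheme}
u^k=\mathcal V(u_0^k,\tau^k),\qquad\tau^k(t)=\tau_0^k+\int_0^{(t-\epsilon_k)_+}\Rr(u^k,\tau^k)\dd t',
\end{equation}
with $(u_0^k,\tau_0^k)=(u_0,\tau_0)$ and $\epsilon_k=1/k$. Since $\mathcal V$ is causal, \eqref{scheme} determines $(u^k,\tau^k)$ successively on intervals of length $1/k$.

By \eqref{momest}, Gr\"onwall's inequality and \eqref{stressest}, there is $K_0\geq1$, depending on the data only through a bound for their norm, with the following property. If $t\leq1$ and $\nm{\tau^k}_{\St^p}\leq\nm{\tau_0}_{\St^p}+1$ on $[0,t]$, then $\nm{\Rr(u^k,\tau^k)}_{\St^p}\leq K_0$ on $[0,t]$. Induction over the intervals gives
\begin{equation}\label{local}
\nm{\tau^k(t)}_{\St^p}\leq\nm{\tau_0}_{\St^p}+1\qquad\text{for all }k\text{ and all }0\leq t\leq1/K_0.
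\end{equation}

\subsection{A priori estimates}\label{sec:apriori}

Let $T\geq1$, and let $(u,\tau)$ be any weak solution on $[0,T']$ with $T'\leq T$. In this subsection the constants have the dependence stated in Theorem \ref{thm:main}. In particular, they are independent of $T$ and $T'$.

\smallskip\noindent\textbf{Energy estimate.}
Since $\partial_t\tau=\Rr(u,\tau)$, and $\tau$ is an admissible test function in Lemma \ref{lem:ell}, Green's formula \eqref{green} gives
\[
\frac1{2\E}\frac{\rm d}{{\rm d}t}(\tau,\tau)_\alpha=-\int_\Oo u\cdot(\nabla\cdot\tau)\dd x-\int_{\Ob}\A\tau:\tau\dd N(\bD u)\leq-\int_\Oo u\cdot(\nabla\cdot\tau)\dd x.
\]
The cubic dissipation of the drag absorbs the forcing pointwise. Indeed, with $u=U_w-V$,
\[
u\cdot\big(f+\kappa B(V)\big)\leq\big(|f|+\kappa|V|^2\big)|U_w|+|f||V|-\kappa\cos\theta\,|V|^3\leq C.
\]
So \eqref{ode} gives $\frac12\partial_t|u|^2\leq u\cdot(\nabla\cdot\tau)+C$ almost everywhere. We integrate both inequalities and add them. The coupling terms cancel, and
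\begin{equation}\label{energy}
\nm{u(t)}_{L^2}^2+\nm{\tau(t)}_{H^1}^2\leq C(1+t)\leq CT.
\end{equation}

\smallskip\noindent\textbf{$\U^p\times\St^p$-estimate.}
Put $X_1=1+\nm u_{\U^p}$ and $X_2=\nm\tau_{\St^p}$. From \eqref{momest}, \eqref{stressest}, \eqref{energy} and Lemma \ref{lem:BGW} we obtain
\begin{align}
X_1(t)&\leq C+C\int_0^t(X_1+X_2)\dd t',\label{X1}\\
X_2(t)&\leq C+C\int_0^t\Big[\big(1+\nm\tau_{L^\infty}\big)X_1+T^{1/2}(X_1+X_2)\Big]\dd t',\label{X2}\\
\nm{\tau(t)}_{L^\infty}^2&\leq CT\log\big(e+X_2(t)\big).\label{Xinf}
\end{align}
Let $K\geq1$ satisfy $K^4>\log(e+X_2(0))$, and set $\Lambda=KT^{2/3}$. Let $t_*\leq T'$ be the largest time such that
\begin{equation}\label{boot}
\log(e+X_2)\leq K^4T^{5/3}\qquad\text{on }[0,t_*].
\end{equation}
On this interval, \eqref{Xinf} gives $\nm\tau_{L^\infty}\leq C\Lambda^2$. Also $1\leq T^{1/2}\leq\Lambda$. Multiplying \eqref{X1} by $\Lambda$ and adding \eqref{X2}, we see that $X=\Lambda X_1+X_2$ satisfies
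\[
X(t)\leq C\Lambda+C\Lambda\int_0^tX\dd t'\qquad\text{on }[0,t_*],
\]
with $C$ independent of $K$. Hence $X\leq C\Lambda e^{C\Lambda T}$, and therefore
\[
\log(e+X)\leq C_1KT^{5/3}\qquad\text{on }[0,t_*],
\]
with $C_1$ independent of $K$ and $T$. We now fix $K$ so that also $K^3>C_1$. Then \eqref{boot} is a strict inequality at $t_*$, so $t_*=T'$ by continuity. Thus
\[
X\leq\exp(CT^{5/3})\quad\text{and}\quad\nm\tau_{L^\infty}\leq CT^{4/3}\qquad\text{on }[0,T'].
\]
Taking $T'=t$ and $T=\max\{1,t\}$, and using \eqref{stressest} for the time derivative, we obtain \eqref{growth} and \eqref{stressgrowth} on any interval of existence.

\subsection{Proof of Theorem \ref{thm:main}}

In this subsection the constants may depend on $T$ and on the norms of the solutions involved.

\smallskip\noindent\textbf{Passing to the limit and existence.}
The following lemma gives both existence and continuous dependence.

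\begin{lemma}\label{lem:compact}
Let $(u_0^k,\tau_0^k)\to(u_0,\tau_0)$ in $\U^p\times\St^p$, and let $0\leq\epsilon_k\to0$. Suppose that $(u^k,\tau^k)$ satisfy \eqref{scheme} on $[0,T]$, and that the $\tau^k$ are bounded in $C([0,T];\St^p)$. Then a subsequence converges in $C([0,T];\U^p\times\St^p)$ to a weak solution with data $(u_0,\tau_0)$.
\end{lemma}

\begin{proof}
By \eqref{momest} and \eqref{stressest}, the $u^k$ are bounded in $C([0,T];\U^p)$ and the $\tau^k$ are uniformly Lipschitz in time with values in $\St^p$. By \eqref{emb} and the Arzel\`a-Ascoli theorem, a subsequence of $\tau^k$ converges in $C([0,T];W^{1,2p})$ to some $\tau$. Then $\tau^k(t)\rightharpoonup\tau(t)$ in $\St^p$ for every $t$, so $\tau$ is also Lipschitz with values in $\St^p$. Define
\[
u=\mathcal V(u_0,\tau),\qquad\widetilde\tau(t)=\tau_0+\int_0^t\Rr(u,\tau)\dd t',\qquad d(t)=\limsup_{k\to\infty}\nm{\tau^k(t)-\tau(t)}_{\St^p}.
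\]
The function $d$ is Lipschitz. By \eqref{momdiff}, \eqref{stressdiff} and Fatou's lemma, for every $t$,
\[
\limsup_{k\to\infty}\nm{\Rr(u^k(t),\tau^k(t))-\Rr(u(t),\tau(t))}_{\St^p}\leq C\int_0^td\dd t'.
\]
The functions $\Rr(u^k,\tau^k)$ are uniformly bounded and $\epsilon_k\to0$. Another application of Fatou's lemma therefore gives
\[
\limsup_{k\to\infty}\nm{\tau^k(t)-\widetilde\tau(t)}_{\St^p}\leq C\int_0^td\dd t'.
\]
By weak lower semicontinuity, $\nm{\tau(t)-\widetilde\tau(t)}_{\St^p}$ obeys the same bound. The triangle inequality now gives $d(t)\leq2C\int_0^td\dd t'$. Hence $d=0$ and $\tau=\widetilde\tau$, which is \eqref{fixed}. The convergence $\tau^k(t)\to\tau(t)$ in $\St^p$ is uniform in $t$ by equicontinuity, and $u^k\to u$ in $C([0,T];\U^p)$ by \eqref{momdiff}.
\end{proof}

By \eqref{local} and Lemma \ref{lem:compact}, there is a weak solution on $[0,1/K_0]$. The same construction can be started at any later time, and the length of the step depends only on a bound for the norm of the solution at that time. Since \eqref{growth} holds on every interval of existence, the solution extends to $[0,\infty)$. This proves part (i).

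\smallskip\noindent\textbf{Stability and uniqueness.}
Let $p\geq2$. Let $(u_2,\tau_2)$ be a weak solution of exponent $p$ on $[0,T]$, and let $(u_1,\tau_1)$ be a weak solution of any exponent larger than $1$ with the same data. Both are weak solutions of a common exponent $r\in(1,2]$. Set
\[
\delta u=u_1-u_2,\qquad\delta\tau=\tau_1-\tau_2,\qquad y=\nm{\delta u}_{\U^1}+\nm{\delta\tau}_{\St^1}.
\]
By \eqref{xi}, with $V_j=U_w-u_j$ and $M_1=\kappa B'(V_1)-\Omega J$,
\[
\partial_t\partial_i\delta u=-M_1\partial_i\delta u+\partial_i\nabla\cdot\delta\tau+\kappa\big(B'(V_1)-B'(V_2)\big)\partial_iV_2.
\]
The $L^1$-norm of the last term is at most $C\nm{\delta u}_{L^2}\nm{\nabla V_2}_{L^2}\leq Cy$, by \eqref{emb}. This is the only place where $p\geq2$ is needed. Using the contraction property of the propagator and \eqref{udiff}, we get
\begin{equation}\label{du}
\nm{\delta u(t)}_{\U^1}\leq C\int_0^ty\dd t'.
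\end{equation}
Next, the trace inequality and the embedding $\St^1\subset L^\infty$ give
\[
|\mu(u_1,\tau_1)-\mu(u_2,\tau_2)|(\Ob)\leq C\big(1+\nm{\tau_1}_{L^\infty}\big)\nm{\delta u}_{\U^1}+C\nm{u_2}_{\U^1}\nm{\delta\tau}_{L^\infty}\leq Cy.
\]
Choose $K>0$ with $\E^{-1}\nm{\partial_t\delta\tau}_{\St^r}\leq K$ on $[0,T]$. The function $\Phi(m)=m\log(e+K/m)$, $\Phi(0)=0$, is increasing. So \eqref{ell1}, with exponent $r$, yields $\nm{\partial_t\delta\tau}_{\St^1}\leq C\Phi(y)$. Combining this with \eqref{du}, we have for every $\eta>0$
\[
y(t)\leq Y(t)\coloneqq\eta+C\int_0^t\Phi(y)\dd t'.
\]
Then $Y'\leq C\Phi(Y)$, and $Z=\log(e+K/Y)$ satisfies $Z'\geq-Y'/Y\geq-CZ$. It follows that
\[
\log\big(e+K/Y(t)\big)\geq e^{-CT}\log(e+K/\eta).
\]
Letting $\eta\to0$ gives $y\equiv0$, which proves uniqueness.

Finally, consider a convergent sequence of data in $\U^p\times\St^p$. By \eqref{growth}, the solutions satisfy the hypotheses of Lemma \ref{lem:compact} with $\epsilon_k=0$. Every subsequence thus has a further subsequence which converges in $C([0,T];\U^p\times\St^p)$ to the unique solution with the limiting data. So the whole sequence converges, and part (ii) is proved.\qed

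\subsection{Proof of Corollary \ref{cor}}

The forcing satisfies \eqref{hyp} because $H^4\subset C^2$. The data lie in $W^{1,4}\times W^{2,4}$, so Theorem \ref{thm:main} applies with $p=4$. We may assume $T\geq1$, and we write $Q$ for any quantity of the form $C\exp(CT^{5/3})$ with $C$ independent of $T$. On $[0,T]$ we know that
\[
\nm u_{W^{1,4}}+\nm\tau_{W^{2,4}}\leq Q,\qquad\nm\tau_{L^\infty}\leq CT^{4/3}.
\]
Since $B'$ is Lipschitz, $\nm{B(v)}_{H^2}\leq C\nm v_{H^2}^2$. The same bound holds for the wind stress, so $f$ is bounded in $H^2$.

For $z\in\R^2$ write $v^z=v(\cdot+z)$ and $\delta_zv=v^z-v$. Equation \eqref{xi} gives
\[
\partial_t\delta_z\xi=-M^z\delta_z\xi+\delta_z\partial_i(\nabla\cdot\tau+f)+\kappa B'(V^z)\delta_z\partial_iU_w+\kappa\big(B'(V^z)-B'(V)\big)\partial_iV.
\]
The $L^2$-norms of the last two terms add up to at most
\[
C\nm V_{L^\infty}|z|+C\nm{\delta_zV}_{L^4}\nm{\nabla V}_{L^4}\leq Q|z|.
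\]
Similarly, the $H^2$-estimate for $L^{-1}$ gives
\[
\nm{\partial_t\delta_z\tau}_{H^2}\leq C\big(1+\nm\tau_{L^\infty}\big)\nm{\delta_z\nabla u}_{L^2}+C\nm{\nabla u}_{L^4}\nm{\delta_z\tau}_{L^4}.
\]
Since the data are in $H^2\times H^3$, we arrive at
\begin{align*}
\nm{\delta_z\nabla u(t)}_{L^2}&\leq Q|z|+C\int_0^t\nm{\delta_z\tau}_{H^2}\dd t',\\
\nm{\delta_z\tau(t)}_{H^2}&\leq Q|z|+CT^{4/3}\int_0^t\nm{\delta_z\nabla u}_{L^2}\dd t'.
\end{align*}
By Gr\"onwall's inequality, $T^{2/3}\nm{\delta_z\nabla u}_{L^2}+\nm{\delta_z\tau}_{H^2}\leq Q|z|$ on $[0,T]$. As $z$ is arbitrary, $\nm u_{H^2}+\nm\tau_{H^3}\leq Q$. The equations and Lemma \ref{lem:N} then give
\[
\nm{\partial_tu}_{H^2}\leq C\big(1+\nm\tau_{H^3}+\nm u_{H^2}^2\big)\leq Q,\qquad\nm{\partial_t\tau}_{H^3}\leq C\nm u_{H^2}\big(1+\nm\tau_{H^3}\big)\leq Q.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

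All three statements follow from one description of rapidly oscillating solutions. Let $\langle\cdot\rangle$ denote the mean over $\T^2$, and put $\beta=\E/\alpha^2$. We consider the following system for a vector field $v$, an $\Sym$-valued field $w$ of mean zero, and a matrix $\overline\tau(t)\in\Sym$:
\begin{equation}\label{cell}
\begin{gathered}
\partial_tv=\nabla\cdot w+\Omega v^\perp,\qquad\partial_tw=\beta(-\Delta)^{-1}(h-\langle h\rangle),\qquad\overline\tau'=\E\langle h\rangle,\\
h=D(v)-N(D(v))\A\overline\tau.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cell}
Let $r>2$ and $T>0$. Let $v_0,w_0$ be smooth with $\langle w_0\rangle=0$, and let $\overline\tau_0\in\Sym$. Then \eqref{cell} has a unique global solution in $W^{1,r}\times W^{2,r}\times\Sym$ with these data. For large $n\in\mathbb N$, the solution of \eqref{sys} with data
\[
u_0^n(x)=n^{-1}v_0(nx),\qquad\tau_0^n(x)=\overline\tau_0+n^{-2}w_0(nx)
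\]
is given on $[0,T]$ by
\begin{equation}\label{ansatz}
u^n(x,t)=n^{-1}v^n(nx,t),\qquad\tau^n(x,t)=\overline\tau^n(t)+n^{-2}w^n(nx,t),
\end{equation}
where $(v^n,w^n,\overline\tau^n)\to(v,w,\overline\tau)$ in $C([0,T];W^{1,r}\times W^{2,r}\times\Sym)$.
\end{lemma}

\begin{proof}
Put $\eta=1/n$ and drop the index $n$. The functions \eqref{ansatz}, with $\langle w\rangle=0$, solve \eqref{sys} provided that
\begin{gather*}
\partial_tv=\nabla\cdot w-\kappa\eta B(v)+\Omega v^\perp,\qquad\partial_tw=\E(\eta^2-\alpha^2\Delta)^{-1}(h_\eta-\langle h_\eta\rangle),\qquad\overline\tau'=\E\langle h_\eta\rangle,\\
h_\eta=D(v)-N(D(v))\A(\overline\tau+\eta^2w).
\end{gather*}
This is an ordinary differential equation in $W^{1,r}\times W^{2,r}\times\Sym$, with the second component restricted to mean zero. Since $W^{1,r}\subset L^\infty$, its vector field is Lipschitz on bounded sets, uniformly for $\eta\in[0,1]$. On bounded sets it differs by $O(\eta)$ from the vector field for $\eta=0$, which is that of \eqref{cell}.

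For \eqref{cell} we have $\langle D(v)\rangle=0$, and therefore
\begin{equation}\label{relax}
\tfrac12\big(|\overline\tau|^2\big)'=-\E\langle N(D(v))\rangle\,\A\overline\tau:\overline\tau\leq0.
\end{equation}
So $\overline\tau$ stays bounded, the other two equations have right-hand sides of linear growth, and the solution of \eqref{cell} is global. By Gr\"onwall's inequality, the solutions for small $\eta$ exist on $[0,T]$ and converge to it. By Theorem \ref{thm:main}(ii), they give the unique solutions of \eqref{sys}.
\end{proof}

\noindent\textbf{Proof of (i).}
Take $\overline\tau_0=\sigma_0+\frac P2\I\neq0$, $w_0=0$ and $v_0=(\sin2\pi x_1,0)$. The functions $u_0^n$ are bounded in $C^1$ and tend to zero uniformly, so they tend to zero in $H^s$ and $C^s$ for $s<1$. By Lemma \ref{lem:cell}, $(u^n,\tau^n)\to(0,\overline\tau(t))$ uniformly. The right-hand side of \eqref{relax} is strictly negative at $t=0$. Hence $|\overline\tau(t)|<|\overline\tau_0|$ for all $t>0$.

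\smallskip\noindent\textbf{Proof of (ii).}
Take $\overline\tau_0=0$, $w_0=0$ and $\langle v_0\rangle=0$. By \eqref{relax}, $\overline\tau\equiv0$, so that \eqref{cell} is linear. On fields of mean zero let $S=2\nabla\Delta^{-1}\nabla\cdot{}-\mathrm{Id}$. The symbol of $S$ is a reflection, so $S^2=\mathrm{Id}$ and $SJ=-JS$. Since $\nabla\cdot D(v)=\frac12(\Delta v+\nabla\nabla\cdot v)$, we obtain
\[
\partial_t^2v=\Omega J\partial_tv-\tfrac\beta4(3+S)v,\qquad v(0)=v_0,\qquad\partial_tv(0)=\Omega Jv_0.
\]
The operators $\mathrm{Id},J,S,JS$ span an algebra. Solving the equation in this algebra gives
\[
v(t)=(a_1+a_2J)v_0+(a_3+a_4J)Sv_0,
\]
where the $a_j(t)$ are real-analytic functions which do not depend on $v_0$, and $a_3''(0)=-\beta/4$. In particular, the zeros of $a_3$ form a discrete set. Fix $t$ with $a_3(t)\neq0$.

Define $\Theta v=(\partial_1v_1-\partial_2v_2,\ \partial_1v_2+\partial_2v_1)$. Then $|\Theta v|\leq\sqrt2|D(v)|$ and $\Theta J=J\Theta$. Choose $v_0=(\Delta\psi,0)$. Then $Sv_0=((\partial_1^2-\partial_2^2)\psi,\ 2\partial_1\partial_2\psi)$, and the first component of $\Theta Sv_0$ is $Q_0\psi$, where $Q_0=\partial_1^3-3\partial_1\partial_2^2$. It follows that
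\[
\sqrt2\,\nm{D(v(t))}_{L^1}\geq|a_3(t)|\,\nm{Q_0\psi}_{L^1}-C(t)\nm{\nabla\Delta\psi}_{L^1}.
\]
The operators $Q_0$, $\partial_1\Delta$ and $\partial_2\Delta$ are linearly independent. By Lemma \ref{lem:ornstein} and Poincar\'e's inequality, for every $k$ we can choose $\psi$ so that $\nm{v_0}_{W^{1,1}}\leq1/k$ and $\nm{D(v(t))}_{L^1}>k$. By periodicity,
\[
\nm{u_0^n}_{W^{1,1}}\leq\nm{v_0}_{W^{1,1}},\qquad\nm{D(u^n(t))}_{L^1}=\nm{D(v^n(t))}_{L^1}.
\]
By Lemma \ref{lem:cell}, the last quantity exceeds $k$ when $n$ is large. Choosing one such $n$ for each $k$ gives the required sequence.

\smallskip\noindent\textbf{Proof of (iii).}
Let $e_1,e_2$ be the standard basis. If the data depend only on $x_1$, then so does the solution of \eqref{cell}. In this case $q=\partial_1v$ and $\varrho=(\partial_1^2w)e_1$ satisfy
\begin{equation}\label{oneD}
\begin{gathered}
\partial_tq=\varrho+\Omega q^\perp,\qquad\partial_t\varrho=-\beta(h-\langle h\rangle)e_1,\qquad\overline\tau'=\E\langle h\rangle,\\
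h=q\odot e_1-N(q\odot e_1)\A\overline\tau.
\end{gathered}
\end{equation}
The vector field in \eqref{oneD} is Lipschitz on bounded subsets of $L^p\times L^p\times\Sym$.

Choose $\Sigma\in\Sym$ with $\Sigma e_1=\lambda e_1-\Omega e_2$, and define $\overline\tau_0$ by
\[
N(e_1\otimes e_1)\A\overline\tau_0=e_1\otimes e_1+\lambda\beta^{-1}\Sigma.
\]
Let $\zeta(x_1)\geq0$ be smooth and periodic, with $\nm\zeta_{L^p}=1$. Since $p>1$, its mean $\langle\zeta\rangle$ can be made arbitrarily small. Consider the triple
\[
q_*=e^{\lambda t}\zeta e_1,\qquad\varrho_*=e^{\lambda t}\zeta\,\Sigma e_1,\qquad\overline\tau_*=\overline\tau_0.
\]
For this triple $h=-\lambda\beta^{-1}e^{\lambda t}\zeta\Sigma$. It therefore solves \eqref{oneD} up to the terms containing $\langle h\rangle$, which are $O(e^{\lambda t}\langle\zeta\rangle)$.

Let $v_0,w_0$ be the functions of $x_1$ with mean zero such that
\[
\partial_1v_0=(\zeta-\langle\zeta\rangle)e_1,\qquad\partial_1^2w_0=(\zeta-\langle\zeta\rangle)\Sigma.
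\]
The corresponding data of \eqref{oneD} differ from those of the triple above by $O(\langle\zeta\rangle)$. Fix $t>0$. By Gr\"onwall's inequality, $\nm{q(t)-q_*(t)}_{L^p}\to0$ as $\langle\zeta\rangle\to0$. So we can fix $\zeta$ with $\nm{q(t)}_{L^p}\geq\frac34e^{\lambda t}$. Lemma \ref{lem:cell}, with $r=\max\{p,3\}$, then gives $\nm{\nabla u^n(t)}_{L^p}\geq\frac12e^{\lambda t}$ for large $n$. The data $(u_0^n,\tau_0^n)$ are bounded in $W^{1,p}\times W^{2,p}$ independently of $\zeta$, $n$ and $t$. This completes the proof of Theorem \ref{thm:sharp}.\qed

\section{Discussion and conclusion}\label{sec:conclusion}

The Voigt-EVP model has global weak solutions with discontinuous velocities, both in the periodic setting and on bounded domains. Within the Sobolev scale, one derivative of the velocity is what the model requires. With less, oscillations that are invisible in the norm of the data still relax the stress at a finite rate, as \eqref{relax} shows. We close with the questions that our arguments do not settle.

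\paragraph{Uniqueness for $1<p<2$}
In this range we have proved existence and the bound \eqref{growth}, but not uniqueness. The obstruction is the product $|\delta u||\nabla V_2|$, which comes from the ocean drag in the proof of \eqref{du}.

\paragraph{The growth rate}
The optimal power of $t$ in \eqref{growth} lies between $1$ and $5/3$. A bound for $\nm\sigma_{L^\infty}$ and for the energy that is uniform in time would give the power $1$, by \eqref{momest} and \eqref{stressest}. We do not know whether such a bound holds.

\paragraph{More general settings}
The curves that carry the jumps are fixed, smooth and disjoint, so junctions are not covered. Turning angles with $\cos\theta<\frac13$ are not covered either, since \eqref{ode} is then no longer contractive. As in \cite{BLTT}, we have omitted the advection term and the balance laws for the thickness and compactness of the ice, and all our bounds are for fixed $\alpha>0$ and $\E<\infty$.

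\end{document}
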